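\documentclass[12pt]{amsart}
\usepackage{times,fullpage}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Pontryagin numbers and nonnegative curvature in a fixed homotopy type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary 53C20, 57R20; secondary 55P62, 57R75, 58J26}

\begin{document}

\begin{abstract}
In every dimension $4n\geq 12$, we show that each rational linear combination of Pontryagin numbers, other than a multiple of the signature, is unbounded on the nonnegatively curved manifolds in a single homotopy type, and even on the souls of a single open manifold. If the combination does not factor through the elliptic genus, then the manifolds can be chosen to be spin.
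\end{abstract}

\maketitle

\section{Introduction}

We study how much the Pontryagin numbers of a closed manifold of nonnegative sectional curvature can vary when its homotopy type is fixed. Without this constraint, Kotschick~\cite{K} showed that the only rational linear combinations of Pontryagin numbers that stay bounded on connected manifolds are the multiples of the signature. Those are bounded by a theorem of Gromov~\cite{G}. Our main result says that from dimension $12$ on, fixing the homotopy type produces no further bounds:

\begin{thm}\label{t:main}
Let $f$ be a rational linear combination of Pontryagin numbers in dimension $4n\geq 12$. Unless $f$ is a multiple of the signature, it is unbounded on a sequence of simply connected closed oriented manifolds of nonnegative sectional curvature which all have the same oriented homotopy type.
\end{thm}

The signature is an oriented homotopy invariant, and in dimension $4$ it determines the only Pontryagin number. Hence:

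\begin{cor}\label{c:main}
In every dimension $4n\neq 8$, a rational linear combination of Pontryagin numbers of nonnegatively curved closed oriented manifolds admits a bound in terms of the homotopy type if and only if it is a multiple of the signature.
\end{cor}

In these dimensions the corollary contains both Kotschick's theorem and Kahn's theorem~\cite{Ka} that only the multiples of the signature are oriented homotopy invariants of smooth manifolds. The examples of~\cite{K}, which extend those of Dessai and Tuschmann~\cite{DT}, cannot be used for this purpose. They are built from $\C P^{2k}$-bundles over $S^4$, whose Pontryagin numbers are determined by their cohomology rings.

For spin manifolds, Herrmann and Weisskopf~\cite{HW} asked whether every combination that does not factor through the universal elliptic genus is unbounded in nonnegative curvature, and they proved this up to dimension $20$. The general case was settled by Hsiao~\cite{H}, working with Kotschick. That result too holds within a homotopy type:

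\begin{thm}\label{t:spin}
If $f$ does not factor through the universal elliptic genus, then the manifolds in Theorem~\ref{t:main} can be chosen to be spin.
\end{thm}

No dimension is lost here, since below dimension $12$ every $f$ factors through the elliptic genus.

By the soul theorem of Cheeger and Gromoll~\cite{CG}, the souls of all complete nonnegatively curved metrics on a given open manifold are homotopy equivalent. Our examples satisfy this stronger constraint as well:

\begin{thm}\label{t:soul}
The sequences in Theorems~\ref{t:main} and~\ref{t:spin} can be chosen to consist of souls of complete metrics of nonnegative sectional curvature on a single open manifold.
\end{thm}

Infinite families of homotopy equivalent, non-homeomorphic manifolds of nonnegative curvature were found by Grove and Ziller~\cite{GZ}. Open manifolds with infinitely many souls were found by Belegradek~\cite{B} and by Kapovitch, Petrunin and Tuschmann~\cite{KPT}. Those constructions vary the Pontryagin \emph{classes} by means of sphere bundles of vector bundles, whose Pontryagin \emph{numbers} vanish.

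We leave two questions open. First, we do not know whether Theorem~\ref{t:main} holds in dimension $8$, that is, whether $p_1^2$ can be unbounded on homotopy equivalent nonnegatively curved $8$-manifolds. Second, we do not decide whether the elliptic genus of a nonnegatively curved spin manifold is determined by its signature; see~\cite{D,HW}. If it is, then the hypothesis of Theorem~\ref{t:spin} is necessary.

As in~\cite{K}, the proofs rest on a suitable choice of generators for the rational oriented cobordism ring $\Omega_*\otimes\Q$. Our examples are fiber homotopy trivial bundles over $S^2$. Bundles of quaternionic projective spaces account for the kernel of the elliptic genus, in the spirit of Kreck and Stolz~\cite{KS}. The main point is to get past this kernel. For this we use a principal $Sp(1)$-bundle over $S^4$ with total space the Stiefel manifold $V_2(\R^5)$. Its torus symmetry lets us change Pontryagin classes while keeping the cohomology ring fixed.

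\section{Fiber homotopy trivial bundles over the two-sphere}

Cohomology has rational coefficients unless stated otherwise, and we suppress pullbacks along bundle projections.

Let $X$ be a closed manifold of nonnegative sectional curvature with an isometric action of $S^1\times H$, where $H$ is a compact connected Lie group acting freely. Assume that $F=X/H$ is simply connected and oriented. For $c\in\Z$ set
$$
M_c=(S^3\times X)/(S^1\times H) \ ,
$$
where $s\in S^1$ acts on $S^3$ by the Hopf action and on $X$ as $s^c$, and $H$ acts trivially on $S^3$. This is an $F$-bundle over $S^2$. It is simply connected, and it has nonnegative curvature by O'Neill's formula. We write $M=M_1$, and denote by $x\in H^2(S^2)$ the Chern class of the line bundle $\Lambda$ associated with the standard character of $S^1$.

The bundle $M_c$ is the pullback of $M$ under a map $S^2\to S^2$ of degree $c$, and $TM_c$ is stably the tangent bundle along the fibers. Therefore
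\begin{equation}\label{eq:lin}
[M_c]=c\cdot [M]\in\Omega_*\otimes\Q \ ,
\end{equation}
and $M_c$ is spin if $M$ is.

We call $M$, with its presentation, \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A)] There are classes $z_1,\ldots,z_k\in H^*(M)$ of positive even degrees, and $k$ homogeneous polynomials $r_1,\ldots,r_k$ of cohomological degrees $\geq 4$, such that $r_j(z_1,\ldots,z_k)=0$ in $H^*(M)$ and restriction to a fiber induces an isomorphism
$$
\Q[z_1,\ldots,z_k]/(r_1,\ldots,r_k)\cong H^*(F) \ .
$$
\item[(B)] The ring $H^*(F)$ is generated by Chern classes of vector bundles associated with the principal $H$-bundle $X\to F$.
\end{enumerate}
The point of (A) is that the relations of the fiber hold on the total space, with no correction terms involving $x$. Condition (B) is needed only for Theorem~\ref{t:soul}.

The next proposition uses a standard method of rational homotopy theory; compare~\cite{Bo,S}.

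\begin{prop}\label{p:triv}
If $M$ is admissible, then there is an integer $d>0$ such that $M_c$ is fiber homotopy equivalent to $S^2\times F$ for all $c\in d\Z$. The equivalence can be chosen to be the identity on one fiber, and so preserves orientations.
\end{prop}

\begin{proof}
After rescaling the $z_i$ and the $r_j$, we may assume that the $z_i$ are integral classes and that the $r_j$ are integral polynomials vanishing in $H^*(M;\Z)$. Let $\Pi$ be the homotopy fiber of
$$
(r_1,\ldots,r_k)\colon \prod_i K(\Z,\deg z_i)\longrightarrow\prod_j K(\Z,\deg r_j) \ .
$$
It is simply connected, and its rational cohomology is that of the Koszul complex of the $r_j$. These form a regular sequence, because they are $k$ polynomials in $k$ variables with finite-dimensional quotient. Thus $H^*(\Pi)=\Q[z_1,\ldots,z_k]/(r_1,\ldots,r_k)$.

The map defined on $M$ by the $z_i$ lifts to $\Pi$. The restriction $g\colon F\to\Pi$ of a lift is an isomorphism in rational cohomology, so its homotopy fiber $\Phi$ has finite homotopy groups. The homotopy fiber over $g$ of
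$$
g_*\colon\Map(F,F)\longrightarrow\Map(F,\Pi)
$$
is the space of sections of a fibration over $F$ with fiber $\Phi$. By induction over the cells of $F$, its components have finite fundamental groups. Hence $g_*$ has finite kernel on $\pi_1(\Map(F,F),\mathrm{id})$.

The circle action on $F$ defines an element $\gamma$ of this group, and $M$ is obtained from $F$ by attaching $D^2\times F$ along the action map $S^1\times F\to F$. Since $g$ extends over $M$, the element $g_*\gamma$ is trivial. So $\gamma$ has finite order $d$. The clutching loop of $M_c$ is $\gamma^c$, and for $c\in d\Z$ a nullhomotopy of this loop gives the required equivalence.
\end{proof}

Let $I\subset\Omega_*\otimes\Q$ be the rational span of the classes of admissible manifolds. The product of an admissible manifold with $\C P^{2i}=S^{4i+1}/S^1$ is admissible. As the $\C P^{2i}$ generate $\Omega_*\otimes\Q$, the subspace $I$ is an ideal. By~\eqref{eq:lin} and Proposition~\ref{p:triv}, the signature vanishes on $I$.

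\section{Two families of projective space bundles}

If a vector bundle has total Pontryagin class $\prod_i(1+y_i^2)$, we write $s_n=\sum_i y_i^{2n}$. For a closed oriented $4n$-manifold we use the same symbol for the corresponding characteristic number. By Thom's theorem~\cite{T}, any sequence of manifolds of dimensions $4n$, $n\geq 1$, with $s_n\neq 0$ is a system of polynomial generators for $\Omega_*\otimes\Q$.

Both constructions below involve a principal $Sp(1)$-bundle. We denote the associated complex rank $2$ bundle by $\Theta$ and its formal Chern roots by $\pm y$, and we put $u=y^2=-c_2(\Theta)$. The adjoint bundle $\ad\Theta$ has total Pontryagin class $1+4u$.

\subsection*{Quaternionic projective fibers}

Let $B=Q/T$ be the quotient of a product of round spheres by a free linear torus action. Fix a character of $T$, with associated line bundle $L$ and $l=c_1(L)$. Let $T$ act on $\HH^n$ by left multiplication through this character, and let $q\in Sp(1)$ act by right multiplication with $q^{-1}$. Then
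$$
D_n(B,l)=(Q\times S^{4n-1})/(T\times Sp(1))
$$
is an $\HH P^{n-1}$-bundle over $B$. By the Leray--Hirsch theorem its cohomology is free over $H^*(B)$ on $1,u,\ldots,u^{n-1}$. We orient the fibers by $u^{n-1}$.

The vector bundle associated with $\HH^n$ is $(L\otimes\Theta)^{\oplus n}$. Splitting off the radial direction and the directions of the $Sp(1)$-orbits gives
\begin{equation}\label{eq:vert}
(L\otimes\Theta)^{\oplus n}\cong\R\oplus\ad\Theta\oplus T^v \ ,
\end{equation}
where $T^v$ is the tangent bundle along the fibers. In particular the Euler class of the left-hand side vanishes:
\begin{equation}\label{eq:rel}
(u-l^2)^n=0 \ .
\end{equation}

Let $h$ be an integral generator of $H^2(\C P^1)$, orient $\C P^1\times S^2$ by $hx$, and define
$$
D_n=D_n(\C P^1\times S^2,h+x) \ .
$$

\begin{prop}\label{p:D}
For $n\geq 3$ the $4n$-manifold $D_n$ is admissible, and $s_n(D_n)=2n(4n^2-4^n)\neq 0$.
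\end{prop}

\begin{proof}
Here $X=S^3\times S^{4n-1}$ and $H=S^1\times Sp(1)$. Condition (A) holds with the classes $h$ and $v=u-l^2$ and the relations $h^2=0$, $v^n=0$. Condition (B) holds because $h$ and $u$ generate $H^*(F)$.

The base is stably parallelizable, and $l^2=2hx$, $l^3=0$. By~\eqref{eq:vert},
$$
s_n(TD_n)=n\big((y+l)^{2n}+(y-l)^{2n}\big)-(2y)^{2n}=(2n-4^n)u^n+2n^2(2n-1)u^{n-1}l^2 \ .
$$
Relation~\eqref{eq:rel} gives $u^n=nu^{n-1}l^2$, so this class equals $n(4n^2-4^n)u^{n-1}l^2$. Finally, $u^{n-1}l^2$ evaluates to $2$ on $[D_n]$.
\end{proof}

\subsection*{Complex projective planes as fibers}

Let $V$ be the Stiefel manifold of orthonormal pairs
$$
\big((q_1,t_1),(q_2,t_2)\big)\quad\text{in}\quad\HH\oplus\R=\R^5 \ .
$$
The normal homogeneous metric on $V=SO(5)/SO(3)$ has nonnegative curvature and is invariant under $SO(5)\times SO(2)$, where $SO(2)$ rotates each pair in the plane it spans. We use three commuting isometric actions. An element $q\in Sp(1)$ multiplies the $q_i$ by $q^{-1}$ on the right. A first circle multiplies the $q_i$ by unit complex numbers on the left. A second circle acts as $SO(2)$.

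The $Sp(1)$-action is free, because a nontrivial element fixes only a line in $\R^5$. Its quotient is a well-known biquotient presentation of $S^4$; see~\cite{GM,KZ}. We need to know how the two circles act on it.

\begin{lem}\label{l:V}
The quotient $V/Sp(1)$ is diffeomorphic to the unit sphere $S^4\subset\R\oplus\C\oplus\C$ in such a way that the first circle rotates the first copy of $\C$ with weight $2$, and the second circle rotates the second copy with weight $1$. The bundle $V\to S^4$ has second Chern number $\pm 2$.
\end{lem}

\begin{proof}
Consider the $Sp(1)$-invariant map
$$
\psi=\big(\im(q_1\bar q_2),t_1,t_2\big)\colon V\longrightarrow\im\HH\oplus\R^2 \ .
$$
Orthonormality means that $|q_i|^2=1-t_i^2$ and $\re(q_1\bar q_2)=-t_1t_2$. Thus
$$
|\im(q_1\bar q_2)|^2=(1-t_1^2)(1-t_2^2)-t_1^2t_2^2=1-t_1^2-t_2^2 \ ,
$$
and $\psi$ maps to $S^4$. A point $(p,t_1,t_2)\in S^4$ with $t_1^2<1$ has exactly one preimage with $q_1$ real and positive, given by $q_1=\sqrt{1-t_1^2}$ and $\bar q_2=(p-t_1t_2)/q_1$. The analogous statement holds where $t_2^2<1$, and these two open sets cover $S^4$. So the fibers of $\psi$ are the orbits, and $\psi$ has smooth local sections.

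The first circle acts on $\im(q_1\bar q_2)$ by conjugation and fixes $(t_1,t_2)$. The second circle rotates $(t_1,t_2)$, and it fixes $\im(q_1\bar q_2)$ because this expression is real bilinear and alternating in $q_1,q_2$.

Finally, $V$ is also the unit tangent bundle of $S^4$, so $H^4(V;\Z)=\Z/2$. The Gysin sequence of $\psi$ now gives the Chern number.
\end{proof}

Orient $S^4$ so that $\langle u,[S^4]\rangle=2$, and let $Z=P(\Theta\oplus\C)$ be the associated $\C P^2$-bundle over $S^4$. This is one of the manifolds considered in~\cite{DT,K}. Its cohomology is generated by $u$ and the fiberwise hyperplane class $w$, with relations $u^2=0$ and $w^3=uw$. The class $u$ is isotropic in the two-dimensional space $H^4(Z)$, so $Z$ has signature zero. The tangent bundle has stable Chern roots $w$ and $w\pm y$, whence
\begin{equation}\label{eq:Z}
s_2(Z)=\langle 3w^4+12uw^2,[Z]\rangle=15\langle uw^2,[Z]\rangle=30 \ .
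\end{equation}

Now let $B=\C P^m\times S^2$, oriented by $h^mx$, where $h$ is an integral generator of $H^2(\C P^m)$. Take the principal $T^2$-bundle over $B$ with Chern classes
$$
a=h+x \ ,\qquad b=h-x \ ,
$$
and form the associated bundle with fiber $V$, with $a$ corresponding to the first circle and $b$ to the second. Dividing by $Sp(1)$ gives an $S^4$-bundle $N_m\to B$, together with a bundle $\Theta$ over $N_m$. Define
$$
Y_m=P(\Theta\oplus\C)\longrightarrow N_m \ .
$$
This is a $Z$-bundle over $B$, of dimension $2m+10$. By Lemma~\ref{l:V},
\begin{equation}\label{eq:pN}
p(TN_m)=(1+h^2)^{m+1}(1+4a^2)(1+b^2) \ .
\end{equation}
This class involves $x$. The relations in the cohomology ring do not, because they see only the squares of $a+b=2h$ and $a-b=2x$:

\begin{prop}\label{p:Y}
The manifold $Y_m$ is admissible, with
$$
H^*(Y_m)=\Q[x,h,u,w]/(x^2,\ h^{m+1},\ u^2-4h^2u,\ w^3-uw) \ .
$$
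\end{prop}

\begin{proof}
The map $(q_1,q_2)\colon V\to\HH\otimes_{\R}\R^2$ is equivariant for all three actions and has no zeros. It therefore defines a nowhere vanishing section of the associated vector bundle over $N_m$. Left multiplication by $i$ makes this a complex bundle with the four Chern roots $a\pm b\pm y$. Its Euler class vanishes, so
$$
0=\big((a+b)^2-u\big)\big((a-b)^2-u\big)=(4h^2-u)(4x^2-u)=u^2-4h^2u \ .
$$
Since $u$ is non-zero on the fiber $S^4$, the classes $1,u$ are a basis of $H^*(N_m)$ over $H^*(B)$. The projective bundle formula then gives the stated ring.

By construction $Y_m=(S^3\times X)/(S^1\times H)$ with $X=S^{2m+1}\times V\times S^5$ and $H=S^1\times Sp(1)\times S^1$. The cohomology of the fiber $F$ over $S^2$ is obtained by setting $x=0$. So (A) and (B) hold with the classes $h,u,w$ and the last three relations.
\end{proof}

\begin{prop}\label{p:class}
In $\Omega_*\otimes\Q$ we have $[Y_1]=2[\C P^2][Z]$, and $[Y_3]-2[Z]^2$ is divisible by $[\C P^2]$.
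\end{prop}

\begin{proof}
Let $K\colon\Omega_*\otimes\Q\to\Q$ be a genus, that is, a ring homomorphism. It is given by a multiplicative characteristic class $K=\exp(\sum_j\kappa_js_j)$ with $\kappa_j\in\Q$; see~\cite{HBJ}. Note that $K(\C P^2)=3\kappa_1$.

For a $\C P^2$-bundle $P(\Theta\oplus\C)$, the integral over the fiber of $K(T^v)$ is a characteristic class of the $Sp(1)$-bundle. It is thus a universal series $e_0+e_1u+e_2u^2+\cdots$. This gives $K(Z)=2e_1$ and
$$
K(Y_m)=\big\langle K(TN_m)(e_0+e_1u+e_2u^2+\cdots),[N_m]\big\rangle \ ,\qquad\text{with}\quad\langle h^mxu,[N_m]\rangle=2 \ .
$$
By~\eqref{eq:pN}, the class $K(TN_m)$ is pulled back from $B$.

For $m=1$ we have $u^2=0$ and $s_1(TN_1)=4a^2+b^2=6hx$. Hence $K(TN_1)=1+6\kappa_1hx$, and
$$
K(Y_1)=12\kappa_1e_1=2K(\C P^2)K(Z) \ .
$$

For $m=3$ assume that $K(\C P^2)=0$. Then $\kappa_1=0$, and $K(Z)=30\kappa_2$ by~\eqref{eq:Z}. We have $u^3=16h^4u=0$ and $s_2(TN_3)=16a^4+b^4=60h^3x$. Hence $K(TN_3)=1+60\kappa_2h^3x$, and
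$$
K(Y_3)=120\kappa_2e_1=2K(Z)^2 \ .
$$

Both claims follow, since $\Omega_*\otimes\Q$ is a polynomial ring with $[\C P^2]$ as one of its generators, and a genus may take arbitrary rational values on the generators.
\end{proof}

We can now determine the ideal $I$ in all dimensions except $8$.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Thom's theorem, Proposition~\ref{p:D} and~\eqref{eq:Z},
\begin{equation}\label{eq:ring}
\Omega_*\otimes\Q=\Q\big[[\C P^2],[Z],[D_3],[D_4],\ldots\big] \ .
\end{equation}
All these generators except $[\C P^2]$ have signature zero. The ideal $I$ contains $[D_n]$ for $n\geq 3$, and it contains $[\C P^2][Z]$ by Propositions~\ref{p:Y} and~\ref{p:class}. So it contains every class of signature zero in dimension $12$.

Write $[Y_3]=2[Z]^2+[\C P^2]\beta$. Since $Y_3$ and $Z$ have signature zero, so does $\beta$. Thus $\beta\in I$, and therefore $[Z]^2\in I$.

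We have shown that $I$ contains all monomials in the generators~\eqref{eq:ring}, apart from the powers of $[\C P^2]$ and possibly $[Z]$ itself. Hence $I$ equals the kernel of the signature in every dimension $4n\geq 12$. If $f$ is not a multiple of the signature, then there is an admissible $M$ with $f(M)\neq 0$. By~\eqref{eq:lin}, the values $f(M_c)=c\cdot f(M)$ are unbounded for $c\in d\Z$. By Proposition~\ref{p:triv}, all these $M_c$ have the oriented homotopy type of $S^2\times F$.
\end{proof}

\begin{ex}
In dimension $12$, the Pontryagin numbers $(p_1^3,p_1p_2,p_3)$ are $(192,144,24)$ for $D_3$ and $(756,288,36)$ for $Y_1$. Up to scaling, the only combination vanishing on both is $2p_1^3-13p_1p_2+62p_3$, which is $945$ times the signature.
\end{ex}

\section{Relation with the elliptic genus}

The universal elliptic genus is a surjective graded ring homomorphism $\varphi\colon\Omega_*\otimes\Q\to\Q[\delta,\varepsilon]$, where $\delta$ and $\varepsilon$ have degrees $4$ and $8$. It is multiplicative in fiber bundles with closed spin fiber and compact connected structure group; see~\cite{O,BT,HBJ}. In particular $\varphi(D_n)=0$, because the base $\C P^1\times S^2$ bounds. By~\eqref{eq:ring}, the quotient of $\Omega_*\otimes\Q$ by the $[D_n]$ has the same dimension as $\Q[\delta,\varepsilon]$ in each degree. Hence
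\begin{equation}\label{eq:ker}
\ker\varphi=\big([D_3],[D_4],\ldots\big) \ .
\end{equation}
To span this ideal we must multiply the $D_n$ by complex projective spaces that are not spin. We repair this by twisting the products.

\begin{proof}[Proof of Theorem~\ref{t:spin}]
By assumption $f$ does not vanish on $\ker\varphi$. By~\eqref{eq:ker}, we have $f(P\times D_j)\neq 0$ for some $j\geq 3$ and some product $P$ of complex projective spaces, possibly a point.

For $\lambda\in H^2(P;\Z)$ let $L_\lambda$ be the line bundle with Chern class $\lambda$, and let $P_\lambda\to P$ be the projectivization of $L_\lambda\oplus\C$. This is a quotient of a product of spheres by a free linear torus action, and its fiberwise hyperplane class $h$ satisfies $h^2+\lambda h=0$. Put
$$
M(\lambda)=D_j(P_\lambda\times S^2,h+x) \ .
$$
This manifold is admissible. Indeed, take as classes the generators of $H^*(P)$, together with $h$ and $v=u-(h+x)^2$. The relations are those of $H^*(P)$, together with $h^2+\lambda h=0$ and, by~\eqref{eq:rel}, $v^j=0$.

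By~\eqref{eq:vert} and these relations, $f(M(\lambda))$ is a polynomial function of $\lambda$. It is not identically zero, since $M(0)=P\times D_j$. A non-zero polynomial cannot vanish on a coset of $2H^2(P;\Z)$, so we can choose $\lambda\equiv c_1(P)\pmod 2$ with $f(M(\lambda))\neq 0$.

For this $\lambda$ the class $c_1(P_\lambda)=c_1(P)+\lambda+2h$ is even. The bundle $T^v$ in~\eqref{eq:vert} is spin, because $c_1(L\otimes\Theta)=2l$ and $\ad\Theta$ has simply connected structure group. Thus $M=M(\lambda)$ is spin, and so are all the $M_c$. We conclude by~\eqref{eq:lin} and Proposition~\ref{p:triv} as before.
\end{proof}

\section{Relation with the soul theorem}

We follow Belegradek's strategy~\cite{B} of using the normal bundle of a soul to compensate for the change in its tangent bundle. In our situation this can be done by twisting with powers of the Hopf bundle $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{t:soul}]
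Let $M$ be admissible. It suffices to show that infinitely many of the $M_c$ with $c\in d\Z$ occur as souls of one open manifold.

The Chern characters of the bundles associated with $X\to F$ span a subring of $H^*(F)$. This subring is invariant under the Adams operations, hence graded, and so it is all of $H^*(F)$ by (B). Choose unitary representations $\rho_1,\ldots,\rho_r$ of $H$ whose associated bundles $E_1,\ldots,E_r$ span the complex $K$-theory of $F$ rationally. By including trivial representations, arrange that $\rho=\bigoplus_i\rho_i$ has real dimension greater than $\dim M$.

For $\nu=(\nu_1,\ldots,\nu_r)\in\Z^r$, let $S^1$ act on $\rho_i$ by scalar multiplication with weight $\nu_i$. We obtain vector bundles
$$
\xi_{c,\nu}=(S^3\times X\times\rho)/(S^1\times H)=\bigoplus_i E_{i,c}\otimes\Lambda^{\nu_i}\longrightarrow M_c \ ,
$$
where $E_{i,c}$ restricts to $E_i$ on $F$. The quotient metric on the total space is complete and nonnegatively curved, and the zero section is a soul; see~\cite{CG}.

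For $c\in d\Z$ let $\phi_c\colon S^2\times F\to M_c$ be the equivalence from Proposition~\ref{p:triv}, and set
$$
\tau_{c,\nu}=\phi_c^*(TM_c\oplus\xi_{c,\nu})\in KO(S^2\times F) \ .
$$
All these classes have the same restriction to $F$. So their differences lie in the finitely generated group $A=\ker\big(KO(S^2\times F)\to KO(F)\big)$.

By Bott periodicity, the complex $K$-theory of $S^2\times F$ is obtained from that of $F$ by adjoining $\Lambda$, subject to $(\Lambda-1)^2=0$. In particular $\phi_c^*E_{i,c}-E_i$ is a multiple of $\Lambda-1$, and $\Lambda^{\nu_i}-1=\nu_i(\Lambda-1)$. Denoting realification by a subscript $\R$, we get
$$
\tau_{c,\nu}-\tau_{c,0}=\sum_i\nu_i\big((\Lambda-1)E_i\big)_{\R} \ .
$$
The classes $(\Lambda-1)E_i$ rationally span the kernel of restriction to $F$ in complex $K$-theory. Complexification followed by realification is multiplication by $2$, so their realifications generate a subgroup $A'\subset A$ of finite index. For some infinite set $C\subset d\Z$, the classes $\tau_{c,0}$ with $c\in C$ therefore lie in a single coset of $A'$. We can then choose $\nu(c)$ so that $\tau_{c,\nu(c)}$ is independent of $c\in C$. Write $\xi_c=\xi_{c,\nu(c)}$.

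It remains to see that for $c,c'\in C$ the total spaces of $\xi_c$ and $\xi_{c'}$ are diffeomorphic. The maps $\phi_c$ and $\phi_{c'}$ give a homotopy equivalence $M_c\to M_{c'}$. As the rank of $\xi_{c'}$ exceeds $\dim M$, this equivalence is homotopic to an embedding of $M_c$ into the interior of the disk bundle of $\xi_{c'}$. The normal bundle of the embedding is stably isomorphic to $\xi_c$, because $\tau_{c,\nu(c)}=\tau_{c',\nu(c')}$. By the assumption on the rank, it is isomorphic to $\xi_c$. The embedding is a homotopy equivalence of codimension at least $3$, so the complement of an open tubular neighborhood is a simply connected $h$-cobordism. By the $h$-cobordism theorem the two disk bundles are diffeomorphic, and so are their interiors.
\end{proof}

\end{document}
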